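\documentclass{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\gen}{\operatorname{gen}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}

\begin{document}
\title{The rank of new quadratic forms with exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive definite integral quadratic form is \emph{new} if each of its proper subforms represents fewer integers. Kim and Oh showed that new regular forms have bounded rank. We remove the assumption of regularity. A new form with $e$ exceptions, that is, one which misses $e$ locally represented integers, has rank at most $(e+2)^A$. Here $A$ is an effective absolute constant, and it cannot be smaller than $1$. We also find the exact order of the largest rank that occurs infinitely often among new forms with at most $e$ exceptions. It is $(e+1)^{\log 2/\log 18}$.
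\end{abstract}
\maketitle

\section{Introduction}

Let
$$
f(x_1,\dots,x_n)=\sum_{1\le i\le j\le n}a_{ij}x_ix_j\qquad(a_{ij}\in\z)
$$
be a positive definite quadratic form, and let $Q(f)$ be its set of values on $\z^n$. An integer outside $Q(f)$ which $f$ represents locally is an \emph{exception} of $f$. We write $e(f)$ for the number of exceptions, so that $f$ is \emph{regular} precisely when $e(f)=0$. By Tartakowsky's theorem, $e(f)$ is finite whenever $n\ge5$. Superfluous variables can be added to such a form without changing $Q(f)$. One therefore restricts attention to \emph{new} forms, those for which $Q(g)\ne Q(f)$ for every proper subform $g$.

Watson proved that the primitive regular ternary forms fall into finitely many classes, and Jagy, Kaplansky and Schiemann \cite{JKS} showed that there are at most $913$. In higher rank there are infinite families of new regular forms, such as $x^2+y^2+z^2+2^{2r-1}t^2$; see \cite{Kim} for families of rank $5$. Chan, Earnest and Oh \cite{CEO} obtained finiteness under an additional condition on ternary subforms. Kim and Oh \cite{KO} then proved that all new regular forms have rank below an absolute constant. Their proof uses finite universality criterion sets and is not quantitative. Forms of rank $3$ and $4$ with finitely many exceptions were studied by Chan and Oh \cite{CO} and by Bochnak and Oh \cite{BO}.

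In this article we extend the theorem of Kim and Oh to all new forms. Theorem \ref{thmpoly} states that
\begin{equation}\label{eqpoly}
\rank(f)\le (e(f)+2)^A
\end{equation}
for every new form $f$, with an effectively computable absolute constant $A$. The case $e(f)=0$ is their theorem. The growth is really polynomial, since for each $e\ge3$ there is a new form of rank $e+2$ with at most $e$ exceptions.

What separates \cite{KO} from \cite{CEO} is the treatment of infinite families, and for these we obtain a sharp result. Let $r_\infty(e)$ be the largest rank shared by infinitely many similarity classes of new forms with at most $e$ exceptions. Theorem \ref{thmsharp} states that
\begin{equation}\label{eqsharp}
\tfrac15(e+1)^{\theta}<r_\infty(e)\le C(e+1)^{\theta},\qquad \theta=\frac{\log2}{\log18}=0.2398\ldots,
\end{equation}
for all $e\ge0$, with an absolute constant $C$. We determine neither the best exponent in \eqref{eqpoly} nor the exact maximal rank of a new regular form.

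Both proofs project the form away from a small ternary section and count cosets of that section. The section is found with character sums, following Earnest \cite{Ea} and \cite{CEO}. For \eqref{eqsharp}, an escalation in the sense of Bhargava \cite{Bh} leads to sequences whose differences lie in one $p$-adic square class. The longest such sequences occur at $p=3$. Their construction is modelled on Ruzsa's digit construction of sets without square differences \cite{Ru}.

We work with lattices, and refer to \cite{OM} for their basic theory. A $\z$-lattice $L$ is always positive definite with $Q(L)\subseteq\z$. It is \emph{normalized} if $Q(L)$ generates $\z$. We put $b(\bx,\by)=Q(\bx+\by)-Q(\bx)-Q(\by)$. The determinant $dL$ and the dual $L^\#$ are taken with respect to $b$. The set of nonnegative integers represented by $L_q=L\otimes\z_q$ for all primes $q$ is $Q(\gen L)$, and $e(L)=|Q(\gen L)\setminus Q(L)|$. We call $L$ new if no proper sublattice $M$, of any rank, has $Q(M)=Q(L)$. Scaling affects neither newness nor $e(L)$, so the classically integral lattices of \cite{KO} are covered.

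For $n\ne0$ we write $[n]_q=q^{\ord_q n}$ and $[n]_d=\prod_{q\mid d}[n]_q$. The number of prime divisors of $d$ is $\omega(d)$. When a prime $p$ has been fixed, $R$ denotes $\z[1/p]$.

\section{The set of integers represented by a lattice of small rank}

Let $T$ be a ternary $\z$-lattice. Then $dT$ is even. If $q\nmid dT$, then $T_q$ represents every $q$-adic integer primitively. By Hilbert reciprocity, $T$ is anisotropic at some prime $p\mid dT$. The elements of $\q_p$ not represented by $\q_pT$ form a single coset $\cc$ of $(\q_p^\times)^2$, which we call the \emph{missing class}. Note that $0\notin\cc$. We often use the fact that $1+p^3\z_p$ consists of squares.

\begin{lem}\label{lemmax}
Let $K$ be a nondegenerate $\z_q$-lattice with $Q(K)\subseteq\z_q$. Then $K$ represents every element of $dK\cdot\z_q$ that $\q_qK$ represents, and hence all of $dK\cdot\z_q$ if $\rank K=4$. If $K$ is anisotropic, it contains every $\bv\in\q_qK$ with $Q(\bv)\in dK\cdot\z_q$.
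\end{lem}

\begin{proof}
Let $M\supseteq K$ be $\z_q$-maximal, and let $i=[M:K]$. Then $i^2\mid dK$ and $iM\subseteq K$. By \cite[91:2]{OM}, $M$ represents all $q$-adic integers represented by its space. In the anisotropic case $M=\{\bv:Q(\bv)\in\z_q\}$ by \cite[91:1]{OM}.
\end{proof}

\begin{lem}\label{lemshift}
Let $\cc$ be a square class of $\q_p^\times$. Suppose that $t\in\cc$, $s\in\q_p$ and $t-s\notin\cc$. Then $\ord_ps\le\ord_pt+2$. Moreover, there is $y_0\in\{1,p+1\}$ such that
$$
t-y^2s\notin\cc\quad\text{and}\quad\ord_p(t-y^2s)\le\ord_ps+3\qquad\text{for all } y\in y_0+p^6\z_p.
$$
\end{lem}

\begin{proof}
The first assertion holds because $1-s/t\notin1+p^3\z_p$. Write $t-y^2s=(t-s)+(1-y^2)s$. If $\ord_p(t-s)\le\ord_ps+3$, take $y_0=1$; then $t-y^2s$ is $t-s$ times a unit square. Otherwise $\ord_pt=\ord_ps$, and we take $y_0=p+1$. Then $\ord_p(t-y^2s)-\ord_pt$ is $1$ for odd $p$ and $3$ for $p=2$.
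\end{proof}

The next lemma is a weak form of the effective versions of Tartakowsky's theorem in \cite{SP}, \cite[Theorem 1]{Ro} and \cite{Wa}.

\begin{lem}\label{lemquat}
There is an effective absolute constant $A_0$ such that a quaternary $\z$-lattice $K$ represents every integer $n\ge(dK)^{A_0}$ which is primitively represented by every $K_q$.
\end{lem}

We recall the analytic facts needed in rank $3$; see \cite{DS} for lattices and \cite{KK} for cosets. After scaling, the theta series of a coset $\gamma+T$ with $\gamma\in\q T$ has weight $3/2$ and some level $N$, where $N\mid2\,dT$ if $\gamma=0$. It is a sum of three terms. The first is an Eisenstein series whose coefficients are given by Siegel's product of local densities. The second is a combination of unary theta functions, supported on the square classes of the squarefree divisors of $N$. The third is a cusp form $g$ orthogonal to the unary theta functions. Its coefficients satisfy the Iwaniec--Duke bound in the uniform form
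\begin{equation}\label{eqduke}
a_g(n)\ll (N[n]_N)^{O(1)}\|g\|\,n^{1/2-\delta_0},
\end{equation}
where $0<\delta_0<1/8$ and all constants are absolute and effective; see \cite{BHM} and also \cite{Wa}. For $\gamma=0$, the Petersson norm satisfies $\|g\|\ll (dT)^{O(1)}$ by \cite{Wa}.

\begin{lem}\label{lemter}
If $A_0$ is enlarged effectively, the following holds. For a ternary $\z$-lattice $T$ with $d=dT$, there is a set of at most $2^{\omega(d)}+1$ rational square classes outside which $T$ represents every $n\in Q(\gen T)$ with $n\ge(d[n]_d)^{A_0}$.
\end{lem}

\begin{proof}
By Hensel's lemma, the product of the local densities of $n$ at the primes dividing $d$ is at least $(d[n]_d)^{-O(1)}$. So the Eisenstein coefficient is $\gg(d[n]_d)^{-O(1)}n^{1/2}L(1,\chi)$, where $\chi$ is the character of $\q(\sqrt{-2dn})$. Tatuzawa's theorem \cite{Ta} gives $L(1,\chi)\gg(dn)^{-\delta_0/2}$ effectively, for all but at most one $\chi$. Exclude the corresponding square class of $n$ and the $2^{\omega(d)}$ classes carrying the unary part. Then apply \eqref{eqduke}.
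\end{proof}

\begin{lem}\label{lemcoset}
Let $\Lambda$ be a ternary $\z$-lattice which is anisotropic at $p$ and at no other prime. Let $\cc$ be its missing class, and let $\gamma\in\q\Lambda$. There are a positive integer $m$ and a finite set $\Sigma$ of squarefree positive integers with the following property. If $\alpha\in Q(\gamma+R\Lambda)$, then every positive $\beta\in\alpha+mR$ outside $\cc\cup\Sigma(\q^\times)^2$ lies in $Q(\gamma+R\Lambda)$.
\end{lem}

\begin{proof}
For almost all $q$ we have $\gamma\in\Lambda_q$ and $q\nmid d\Lambda$. Consider one of the other primes $q\ne p$. There is an $a$ such that every element of $Q(\gamma+\Lambda_q)$ is attained at a vector outside $q^a\Lambda_q$. This is clear if $\gamma\notin\Lambda_q$. Otherwise, Hensel's lemma at a primitive isotropic vector shows that all of $q^{2a}\z_q$ is primitively represented when $a$ is large. By Hensel's lemma again, $Q(\gamma+\Lambda_q)$ is periodic modulo a power of $q$, and the local densities on it are bounded below. Let $m$ be the product of these periods.

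Replacing $(\beta,\gamma)$ by $(p^{2i}\beta,p^i\gamma)$, we may assume that $\ord_p(\beta/d\Lambda)\in\{0,1\}$. Only finitely many cosets $p^i\gamma+R\Lambda$ occur, and each has a representative $\gamma'\in\Lambda_p$. By Lemma \ref{lemmax}, $\beta$ is locally represented by $\gamma'+\Lambda$. By Siegel's bound for $L(1,\chi)$, the Eisenstein coefficient is $\gg\beta^{1/2-\varepsilon}$.

For squarefree $t$, the $t$-th Shimura lift of $g$ lies in a fixed space of cusp forms of weight $2$. By \eqref{eqduke}, its first $O(1)$ coefficients are $\ll t^{1/2-\delta_0}$. Deligne's bound and M\"obius inversion then give $a_g(tf^2)\ll t^{1/2-\delta_0}f^{1/2+\varepsilon}$ for all $f$. Hence $\beta$ is represented unless it is bounded or lies in a class carrying the unary part. As $\beta$ has bounded denominator, this excludes finitely many square classes.
\end{proof}

\section{The rank of new $\z$-lattices}

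In this section $L$ is a normalized new $\z$-lattice of rank at least $4$ with $e(L)<\infty$, and $k=e(L)+2$. We write $X\prec Y$ if $X\le k^{A}Y$ for some effective absolute constant $A$.

\begin{lem}\label{lemsection}
The lattice $L$ has a primitive ternary sublattice $T$ with $dT\ll k^6$.
\end{lem}

\begin{proof}
Let $u$ and $v$ be the products of the odd primes modulo which $Q$ has rank $1$ and rank $2$, respectively. Then $u^2v$ divides the determinant of every ternary sublattice. The lattice $L_q$ represents a unit square class if $q\mid2u$, all units if $q\mid v$, and all of $\z_q$ otherwise.

Let $\ell$ be $1$ or a prime not dividing $2uv$. Let $N(Y)$ count the positive $n\le Y$ prime to $2uv\ell$ with $\ell n\in Q(\gen L)$. Detect one admissible class at each $q\mid 2u$ by real characters modulo $8u$, and detect coprimality by M\"obius inversion. Burgess's bound \cite{Bu} for nonprincipal characters, $\sum_{n\le Y}\chi(n)\ll Y^{1/2}u^{3/16+\varepsilon}$, gives
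$$
N(Y)\ge c_\varepsilon Y(uv\ell)^{-\varepsilon}-C_\varepsilon Y^{1/2}u^{3/16}(uv\ell)^{\varepsilon}.
$$
Hence $N(Y_\ell)>k+\sqrt{Y_\ell}$ for some $Y_\ell\ll(k+u^{3/8})(uv\ell)^{\varepsilon}$, after renaming $\varepsilon$.

Taking $\ell=1$, we find two independent vectors of norm at most $Y_1$. They generate a binary lattice of determinant $D\le4Y_1^2$. By inclusion--exclusion, $4Dj-1$ is prime to $uv$ for some positive $j\ll(uv)^\varepsilon$. This number has a prime factor $\ell$ with $\left(\frac{-D}{\ell}\right)=-1$. The binary space represents no integer exactly divisible by $\ell$, so there is a third independent vector of norm at most $\ell Y_\ell$. Let $T$ be the intersection of $L$ with the span of the three vectors. Then
$$
dT\le 8Y_1^2\ell Y_\ell\ll(k+u^{3/8})^{5+\varepsilon}(uv)^\varepsilon\ll\big(k+(dT)^{3/16}\big)^{5+\varepsilon}(dT)^\varepsilon.
$$
Since $15/16<1$, the lemma follows.
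\end{proof}

Fix such a $T$ and put $d=dT$. Fix also a prime $p$ at which $T$ is anisotropic, with missing class $\cc$. Let $\pi$ be the orthogonal projection onto $(\q T)^\perp$, let $W=\pi L$, and let $\nu>0$ generate the fractional ideal spanned by $Q(W)$. For $\bx\in L$ we have $\bx-\pi\bx\in T^\#$. Therefore $d\cdot W\subseteq L$ and $d^2\nu\in\z$. Every vector of $L$ outside $T$ has norm at least $\nu$. Applying Lemma \ref{lemmax} to $T\perp\z d\bw$, where $\bw\in W$ and $\ord_qQ(\bw)=\ord_q\nu$, we get
\begin{equation}\label{eqideal}
2d^3\nu\,\z_q\subseteq Q(L_q)\qquad\text{for every prime } q.
\end{equation}

A \emph{pattern} is a tuple $\alpha=(\alpha_q)_{q\mid d}$ of nonzero elements $\alpha_q\in Q(L_q)$, taken modulo unit squares. Put $|\alpha|=\prod_{q\mid d}[\alpha_q]_q$. For all positive $n'$ in a suitable class modulo $4d$, the integer $|\alpha|n'$ has pattern $\alpha$ and so lies in $Q(\gen L)$. Hence
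\begin{equation}\label{eqpattern}
\text{$L$ represents an integer of pattern $\alpha$ which is at most $4dk|\alpha|$.}
\end{equation}
Call $\alpha$, or an integer of pattern $\alpha$, \emph{reduced} if each $\alpha_q$ has the least order among the elements of $Q(L_q)$ in its square class. There are at most $8^{\omega(d)}\le d^3$ reduced patterns. By \eqref{eqideal} they satisfy
\begin{equation}\label{eqreduced}
[\alpha_q]_q\le q\,[2d^3\nu]_q\quad\text{and}\quad|\alpha|\le2d^4\nu.
\end{equation}

Call a positive $n\in Q(L)$ \emph{essential} if $n/q^2\notin Q(L)$ for every prime $q$. Since $L$ is new, a sublattice representing all essential integers equals $L$. If an essential $n$ is not reduced, then $n/q^2$ is an exception for some $q\mid d$; there are at most $k\omega(d)$ such $n$. For the same reason, if $\ell\nmid d$ is prime, then at most $k$ essential integers are divisible by $\ell^2$.

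\begin{lem}\label{lemsmall}
We have $\rank L\le(k(1+\nu))^{O(1)}$, with an effective constant. If $k$ and $\nu$ are bounded, then $L$ lies in a finite set of isometry classes.
\end{lem}

\begin{proof}
For each reduced pattern $\alpha$, choose a vector $\bz_\alpha$ as in \eqref{eqpattern}. If $\alpha_p\in\cc$, then $\bz_\alpha\notin T$; let $\bz$ be one such vector. Put $K_\alpha=T+\z\bz_\alpha$ if $\bz_\alpha\notin T$, and $K_\alpha=T+\z\bz$ otherwise. Then $dK_\alpha\le16d^6k\nu$.

A positive integer $n$ of pattern $\alpha$ is locally represented by $K_\alpha$. Thus $n=f^2n'$, where $f^2$ divides $|\alpha|$ and $n'$ is everywhere locally primitively represented. By Lemma \ref{lemquat}, $K_\alpha$ represents $n$ if
$$
n\ge H:=2d^4\nu\,(16d^6k\nu)^{A_0}.
$$
So $L$ is generated by $T$, the $\bz_\alpha$, and one vector for each essential integer which is below $H$ or is not reduced. This gives $\rank L\le3+d^3+H+k\omega(d)$.

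Write an essential integer which is not reduced as $n=f^2n_0$, with $n_0$ reduced and $f>1$ composed of primes dividing $d$. Then $n/g^2$ is an exception for every divisor $g>1$ of $f$. Hence $n_0<H$ and $f\le d^k$. The number and the norms of our generators are therefore bounded in terms of $k$ and $\nu$.
\end{proof}

From now on, $\bz$ is a vector given by \eqref{eqpattern} for a pattern in which $\alpha_p$ has the least order in $Q(L_p)\cap\cc$ and the other $\alpha_q$ are units. Put $d'=d/[d]_p$.

\begin{lem}\label{lemlarge}
There is an effective absolute constant $A_1$ such that the following hold whenever $\nu>k^{A_1}$.
\begin{itemize}
\item[(i)] $\nu\le Q(\bz)\prec[\nu]_p$ and $[\nu]_p\ge p^4d$. The prime-to-$p$ part of $2d^3\nu$ is $\prec1$.
\item[(ii)] $Q(L_q)=Q(T_q)$ for $q\ne p$, and $Q(L_p)\setminus\cc=Q(T_p)$. In particular, $T$ is anisotropic only at $p$.
\item[(iii)] If $\bx\in L$ and $Q(\bx)\in\cc$, then $Q(\bx)\in p^{-2}\nu\z_p\subseteq d\z_p$, $\bx-\pi\bx\in T_p$, and $d'\pi\bx\in T+\z\bx$.
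\end{itemize}
\end{lem}

\begin{proof}
Since $\bz\notin T$, \eqref{eqpattern} and \eqref{eqreduced} give $\nu\le Q(\bz)\prec[\nu]_p$. The rest of (i) follows.

Let $q\mid d$, and let $\alpha_q\in Q(L_q)$ have the least order in its square class. Assume that $\alpha_q\notin\cc$ if $q=p$. Then $[\alpha_q]_q\prec1$. For $q\ne p$ this follows from (i) and \eqref{eqreduced}. For $q=p$, Lemma \ref{lemmax} gives $[\alpha_p]_p\le pd$. Complete $\alpha_q$ to a pattern by units. The vector given by \eqref{eqpattern} has norm less than $\nu$ if $A_1$ is large, so it lies in $T$. This proves (ii).

For (iii), apply Lemma \ref{lemshift} to $t=Q(\bx)$ and $s=Q(\pi\bx)\in\nu\z$. It shows that $t$ and $t-s=Q(\bx-\pi\bx)$ lie in $p^{-2}\nu\z_p$. By Lemma \ref{lemmax}, $\bx-\pi\bx\in T_p$, and so $d'(\bx-\pi\bx)\in T$.
\end{proof}

\begin{thm}\label{thmpoly}
There is an effectively computable absolute constant $A$ such that every new $\z$-lattice $L$ satisfies $\rank L\le(e(L)+2)^A$.
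\end{thm}

\begin{proof}
We may make the standing assumptions of this section. By Lemma \ref{lemsmall}, we may also assume that $\nu>k^{A_1}$. Put $t=Q(\bz)$, $s=Q(\pi\bz)$ and $a=d'^2s$. By Lemma \ref{lemlarge}, $T+\z\bz$ contains $T\perp\langle a\rangle$, and $[\nu]_p\le[a]_p\le a\prec[\nu]_p$.

Let $h=\omega(d)+1$, and let $\ell_1,\dots,\ell_h$ be the smallest primes not dividing $m=6da/[a]_p$. They are among the first $2\omega(m)+1$ primes. By Chebyshev's estimates, $\ell_1\cdots\ell_h\le m^{O(1)}\prec1$.

We claim that, for a suitable effective $A_2$, the lattice $T\perp\langle a\rangle$ represents every reduced $n\ge k^{A_2}[\nu]_p$ which is divisible by no $\ell_i^2$. We impose three congruence conditions on an integer $j$.

First, let $j$ be divisible by the prime-to-$p$ part of $4d[n]_d$. This modulus is $\prec1$ by \eqref{eqreduced} and Lemma \ref{lemlarge}(i). Then $n-j^2a\in n(\z_q^\times)^2\subseteq Q(T_q)$ for all $q\mid d'$.

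Second, suppose that $n\in\cc$. Then $n=u^2t$ with $u\in\z_p^\times$, and we require $jd'/u\equiv y_0\pmod{p^6}$, with $y_0$ as in Lemma \ref{lemshift}. This gives $n-j^2a\in d\z_p\setminus\cc$ and $[n-j^2a]_p\prec[\nu]_p$. If $n\notin\cc$, then $[n]_p\le pd$, and $n-j^2a\in n(\z_p^\times)^2$ for every $j$. In both cases, Lemmas \ref{lemmax} and \ref{lemlarge}(ii) allow us to write
$$
n-j^2a=p^{2i}n_j,\qquad n_j\in Q(T_p),\quad[n_j]_p\le pd,\quad 1\le p^{2i}\prec[\nu]_p.
$$

Third, for each $\ell\in\{\ell_1,\dots,\ell_h\}$ there are two residues of $j$ modulo $\ell$ which put $n-j^2a$ in different square classes of $\q_\ell$. If $\ell\mid n$, take $0$ and $1$. If $\ell\nmid n$, then $\sum_{j\bmod\ell}\big(\frac{n-j^2a}{\ell}\big)=\pm1$. At most two terms vanish and $\ell\ge5$, so both signs occur.

The Chinese remainder theorem now gives $2^h$ positive integers $j\prec1$ for which the $n_j$ lie in distinct rational square classes. For large $A_2$, each $n_j$ lies in $Q(\gen T)$ and satisfies $[n_j]_d\prec1$ and $n_j\ge k^{A_2-O(1)}$. Since $2^h>2^{\omega(d)}+1$, Lemma \ref{lemter} shows that $T$ represents one of them. This proves the claim.

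It remains to represent the elements of $Q(L)$ below $k^{A_2}[\nu]_p\le k^{A_2}d^2\nu$. The set $Q(\bx+T)$ depends only on $Q(\pi\bx)\in\nu\z$ and on the class of $\bx-\pi\bx$ in $T^\#/T$. For vectors with norm in this range, there are at most $d(k^{A_2}d^2+1)$ such pairs. Choose one vector for each pair. Choose also one vector for each of the at most $k(\omega(d)+h)$ essential integers which are not reduced or are divisible by some $\ell_i^2$. Together with $T$ and $\bz$, these vectors generate a lattice representing all essential integers. That lattice is $L$, so $\rank L\prec1$.
\end{proof}

\begin{rmk}
For $n\ge4$, the lattice $\langle n,n+1,\dots,2n\rangle$ represents every integer at least $n$ \cite[Section 2]{KO2}, so it has at most $n-1$ exceptions. It is new, because its only nonzero vectors of norm at most $2n$ are the basis vectors and their negatives. Its rank is $n+1$. Thus Theorem \ref{thmpoly} fails for every $A<1$, even with a constant factor.
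\end{rmk}

\section{Sequences with differences in a square class}

Recall that $\theta=\log2/\log18$. Congruences modulo $p^g$ are understood $p$-adically, and $g$ may be negative.

\begin{lem}\label{lemladder}
Let $p\le23$ be a prime, and let $\cc_0=\sigma(\q_p^\times)^2$ with $\sigma\in\z_p^\times$. Let $\Sigma$ be a finite set of squarefree positive integers, and put $S=\Sigma(\q^\times)^2$. Let $X\ge1$. Suppose that $s_i,t_i\in R\cap[0,X]$ for $1\le i\le r$, that the $s_i$ are distinct, that $t_1<\dots<t_r$, and that
$$
t_i-s_i\notin\cc_0\quad\text{for all } i,\qquad t_j-s_i\in\cc_0\cup S\quad\text{for all } i<j.
$$
If all the $t_i$, or all the $s_i$, are congruent modulo $p^h$ with $h\ge0$, then
$$
r\ll_{|\Sigma|}(X/p^h)^\theta+X^{1/10}.
$$
\end{lem}

\begin{proof}
Put $\kappa=|\Sigma|$ and $\varepsilon=1/10$.

\emph{Step 1: differences in $S$ are rare.} Let $\rho\in\Sigma$ and $0\ne\Delta\in p^g\z$. Consider the positive rational solutions of $\rho y^2-\rho y'^2=\Delta$ with $\rho y^2,\rho y'^2\in R$. As $\rho$ is squarefree, $y,y'\in R$. A solution is determined by $y+y'$, whose prime-to-$p$ part divides $\Delta/p^g$. Furthermore,
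$$
\ord_p(y+y')+\ord_p(y-y')=\ord_p(\Delta/\rho).
$$
If $\rho y^2,\rho y'^2\in p^g\z$, both orders are at least $(g-1)/2$, so there are $O((|\Delta|/p^g)^\varepsilon)$ such solutions. If instead $g=0$ and $\rho y^2,\rho y'^2\le X$, both orders are at most $\log_p(2\sqrt X)$, so there are $O(X^\varepsilon)$ such solutions.

Among $\kappa+1$ elements of $S$, two have the same $\rho$. Hence, if $a_0,\dots,a_\kappa\in R\cap[0,X]$ are distinct and congruent modulo $p^g$, we have the following.
\begin{itemize}
\item[(a)] If the $a_l$ lie in an interval of length $p^gZ$, then there are $O(Z^\varepsilon)$ elements $x\in a_0+p^g\z$ with $a_l-x\in S$ for all $l$.
\item[(b)] If $g\ge0$, then there are $O(X^\varepsilon)$ elements $x\in R\cap[0,X]$ with $a_l-x\in S$ for all $l$. The same holds with $x-a_l$ in place of $a_l-x$.
\end{itemize}

\emph{Step 2: a first reduction.} Suppose that the $t_i$ are congruent modulo $p^h$. If $\ord_p(t_i-s_i)\le h-3$, then $t_j-s_i$ has the $p$-adic square class of $t_i-s_i$, so it lies in $S$ for all $j>i$. By (b), applied to the last $\kappa+1$ of the $t_j$, there are $O(X^\varepsilon)$ such indices $i$. If the $s_i$ are congruent, argue in the same way with the first $\kappa+1$ of the $s_i$. After these indices are discarded, all the $s_i$ and $t_i$ are congruent to one another modulo $p^{h-2}$.

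Call $(I,g)$ a \emph{node} if $I$ is a set of at least two indices, $g$ is even, and all $s_i,t_i$ with $i\in I$ are congruent to one another modulo $p^g$. Its \emph{size} is
$$
Z=p^{-g}\Big(\max_{i\in I}t_i-\min_{i\in I}t_i\Big)\ge1.
$$
We may assume that at least two indices remain. They form a node of size $Z_0\le p^{3-h}X$.

\emph{Step 3: splitting a node.} Put $\mu=p^2$ if $p$ is odd, and $\mu=16$ if $p=2$. Given a node $(I,g)$ of size $Z$, sort its indices by $t_i$ modulo $p^{g+6}$. For each class $B$, let $J_B$ consist of its last $\kappa+1$ indices, or of all of them if there are fewer. Discard every $J_B$. Discard also each $i$ for which there is a class $B$ with $|J_B|=\kappa+1$, $i<\min J_B$, and $t_j-s_i\in S$ for all $j\in J_B$. By (a), we have discarded $O(Z^\varepsilon)$ indices.

Let $i\le j$ be surviving indices, and let $B$ be the class of $j$. Some $j'\in J_B$ has $t_{j'}-s_i\in\cc_0$. Since $t_j\equiv t_{j'}\pmod{p^{g+6}}$, the difference $t_j-s_i$ lies in $\cc_0$ or in $\mu p^g\z$. Taking $i=j$ gives $s_i\equiv t_i\pmod{\mu p^g}$. Let $D$ be the set of nonzero residues modulo $\mu$ of elements of $\cc_0\cap\z_p$. It follows that
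\begin{equation}\label{eqD}
p^{-g}(t_j-t_i)\bmod\mu\ \in\ D\cup\{0\}\qquad\text{for surviving } i<j.
\end{equation}
Partition the survivors by $t_i$ modulo $\mu p^g$, say into $n$ parts. Each part with at least two elements is a node with modulus $\mu p^g$, which we call a \emph{child}. The sizes of the children satisfy $Z_l\le Z/\mu$. We claim that
\begin{equation}\label{eqchild}
\sum_l Z_l^\theta\le Z^\theta.
\end{equation}

Order the parts by their first elements. Then \eqref{eqD} gives residues $a_1,\dots,a_n$ with $a_j-a_i\in D$ for $i<j$. If $p=2$, then $D=\{\sigma,\sigma+8,4\sigma\}$ contains no sum of two of its elements, so $n\le2$. If $p$ is odd and $n\ge2$, an affine change modulo $p$ makes $a_1=0$, $a_2=1$, and all these differences nonzero squares. Then $a_3,\dots,a_n$ are among the $x$ for which $x$ and $x-1$ are both nonzero squares modulo $p$.

For $p=5,13,17$, these $x$ form the sets $\emptyset$, $\{4,10\}$, $\{2,9,16\}$. No two elements of one set differ by a square. So $n\le2,3,3$, respectively. In each case $n\le\mu^\theta$, which gives \eqref{eqchild}.

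For $p\equiv3\pmod4$ there are $(p-3)/4$ such $x$. So $n\le2,3,4,6,7$ for $p=3,7,11,19,23$, respectively. For these primes and for $p=2$, we thus have
$$
n\le\mu^{\log2/\log9}=\mu^{\theta/(1-\theta)}.
$$
Moreover $D\cap(-D)=\emptyset$ in these cases, so by \eqref{eqD} the parts do not interlace. As the $t_i$ increase, $\sum Z_l\le Z/\mu$. By concavity, $\sum Z_l^\theta\le n^{1-\theta}(Z/\mu)^\theta\le Z^\theta$. This proves \eqref{eqchild}.

\emph{Step 4: summation.} Iterate Step 3, starting from the node of size $Z_0$. Each index is eventually discarded or left in a part of one element, and a node of size $Z$ accounts for $O(Z^\varepsilon)$ indices in this way. Since $\mu\ge9$, no node with size in $[2^a,2^{a+1})$ descends from another such node. By \eqref{eqchild}, there are at most $(Z_0/2^a)^\theta$ of them. Therefore
$$
r\ll X^\varepsilon+\sum_{a\ge0}(Z_0/2^a)^\theta\,2^{a\varepsilon}\ll X^\varepsilon+Z_0^\theta.\qedhere
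$$
\end{proof}

\section{The rank of new $\z$-lattices in infinite families}

Fix $e\ge0$. Let $L$ be a normalized new $\z$-lattice of rank at least $4$ with $e(L)\le e$, and keep the notation of Section 3. By Lemma \ref{lemsmall}, we lose only finitely many classes by assuming that $\nu$ is sufficiently large in terms of $e$. We assume this until Theorem \ref{thmsharp}; in particular, Lemma \ref{lemlarge} applies. Put
$$
\Lambda=\{\bv\in RT:Q(\bv)\in\z\}.
$$
This is the lattice with $\Lambda_q=T_q$ for $q\ne p$ and with $\Lambda_p$ maximal.

\begin{lem}\label{lemLambda}
We have $Q(L)\setminus\cc=Q(T)$ and $d'W\subseteq L$. The lattice $\Lambda$ is normalized and regular.
\end{lem}

\begin{proof}
An exception of $T$ below $\nu$ is an exception of $L$. For given $e$, there are finitely many possible classes of $T$. So for large $\nu$, the lattice $T$ has at most $e$ exceptions, all of them below $\nu$. With Lemma \ref{lemlarge}(ii), this gives $Q(L)\setminus\cc=Q(T)$. Being new, $L$ is then generated by $T$ and by vectors with norm in $\cc$. Hence $d'W\subseteq L$ by Lemma \ref{lemlarge}(iii).

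Every $\Lambda_q$ represents a unit, so $\Lambda$ is normalized. If $0\ne n\in Q(\gen\Lambda)$, then for large $i$ the integer $p^{2i}n$ lies in $Q(\gen T)$ and is not an exception of $T$. Hence $n\in Q(\Lambda)$.
\end{proof}

By \cite{JKS}, $\Lambda$ belongs to a list of $913$ classes, and no prime greater than $23$ divides a determinant in that list. Thus $p\le23$. Quantities depending only on $\Lambda$, such as $d'$, are bounded independently of $e$. \emph{All implied constants below are absolute.}

Let $\mathcal C=Q(\gen L)\cap\cc$. For $n\in\mathcal C$, put $\tilde n=n/[n]_p$ and call $\ord_pn$ the \emph{level} of $n$. The levels are $v_0,v_0+2,\dots$, where $v_0=\ord_pQ(\bz)$. In particular $\mathcal C\subseteq d\z_p$. At each level, the numbers $\tilde n$ include all positive integers in some class modulo $4\,d\Lambda$. For a level $v$, define
$$
Y(v)=\min\{\tilde n:n\in Q(L)\cap\cc,\ \ord_pn\le v\}.
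$$
This function is nonincreasing, and $Y(v_0)\ll e+1$. Put $C_0=(p^6d')^2$.

\begin{lem}\label{lemcover}
Let $\bx\in L$ and $0\ne\by\in W$, and put $g=\ord_pQ(\by)$.
\begin{itemize}
\item[(i)] If $t=Q(\bx)\in\cc$, then $T+\z\bx$ represents every $n\in\mathcal C$ with $\ord_pn\ge\ord_pt$ and $\tilde n>C_0\tilde t$.
\item[(ii)] If $-Q(\by)\notin\cc$, then $Y(v)\ll1+Q(\by)/p^v$ for every level $v\ge g+3$.
\item[(iii)] We have $Y(v)\ll Q(\by)/p^g$ for some level $v\le g+O(1)$.
\end{itemize}
\end{lem}

\begin{proof}
For $q\ne p$, adding $Q(d'\by)$ maps $Q(T_q)$ into $Q(L_q)=Q(T_q)$. This set is closed, so it is stable under adding any $\z_q$-multiple of $Q(d'\by)$. Now let $n\in\mathcal C$ and $j\in\z$, and suppose that $n-j^2Q(d'\by)$ is positive and not in $\cc$. Then this number is represented by the regular lattice $\Lambda$. It lies in $d\z_p$, so by Lemma \ref{lemmax} it is represented by $T$. Hence $T\perp\z d'\by$ represents $n$.

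In the situation of (ii), every $n\in\mathcal C$ of level $v$ satisfies $n-Q(d'\by)\in-Q(\by)(\q_p^\times)^2$. So $n\in Q(L)$ as soon as $n>Q(d'\by)$. This proves (ii).

Next, suppose that $n\in\mathcal C$ and $n-\eta^2Q(\by)\notin\cc$ for some $\eta\in\z_p$. By Lemma \ref{lemshift}, there is an integer $j$ with $0\le j<p^6[\eta]_p$ and $n-j^2Q(d'\by)\notin\cc$. Consequently
\begin{equation}\label{eqeta}
n\in Q(T\perp\z d'\by)\quad\text{if}\quad n>C_0[\eta]_p^2\,Q(\by).
\end{equation}
Taking $\by=\pi\bx$ and $\eta^2=n/t$ proves (i).

For (iii), let $i=\lfloor g/2\rfloor$. The sublattice $p^i\Lambda_p\perp\z_p\by$ of $L_p$, scaled by $p^{-2i}$, is integral, and its determinant has bounded order. By Lemma \ref{lemmax}, this sublattice contains a vector $\bv+\eta\by$ of norm $t\in\cc$ with $v=\ord_pt=g+O(1)$. Lemma \ref{lemshift} gives $[\eta]_p\ll1$. Every $n\in\mathcal C$ of level $v$ is $t$ times a unit square. By \eqref{eqeta}, $Y(v)\ll1+Q(\by)/p^g$. Finally, $Q(\by)/p^g\ge d'^{-2}$.
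\end{proof}

We now escalate. Order $\mathcal C$ first by level and then by size, and put $M_0=T$. If $Q(M_{i-1})\ne Q(L)$, let $t_i\in\mathcal C$ be the first element of $Q(L)\setminus Q(M_{i-1})$. Choose $\bx_i\in L$ of norm $t_i$, and put
$$
M_i=L\cap\q(M_{i-1}+\z\bx_i),\qquad s_i=Q(\pi\bx_i),\qquad v_i=\ord_pt_i.
$$
Each step raises the rank by one, so the $\pi\bx_i$ are linearly independent. Since $L$ is new, there are exactly $\rank L-3$ steps. The $\tilde t_i$ are distinct, because $\tilde t_i=\tilde t_j$ with $i<j$ would make $t_j$ the norm of a multiple of $\bx_i$. Moreover,
\begin{equation}\label{eqrange}
\tilde t_i\le C_0Y(v_i).
\end{equation}
Otherwise an integer attaining the minimum $Y(v_i)$ would precede $t_i$. It would be represented by $M_{i-1}$, and so would $t_i$, by Lemma \ref{lemcover}(i).

\begin{lem}\label{lemlevel}
Let $I$ be a set of indices $i$ with the same level $v_i=v$, and let $h\ge0$. If $h=0$, or if the numbers $s_i/p^v$ for $i\in I$ are congruent modulo $p^h$, then
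$$
|I|\ll(Y(v)/p^h)^\theta+Y(v)^{1/10}.
$$
\end{lem}

\begin{proof}
Choose $m$ and $\Sigma$ in Lemma \ref{lemcoset} to serve all cosets in $R\Lambda^\#/R\Lambda$. After splitting $I$ into $O(1)$ parts, we may assume that the $\bx_i-\pi\bx_i$ lie in one coset $\gamma+R\Lambda$, and that the $t_i$ are congruent modulo $m$.

Let $i<j$ be in $I$, and suppose that $t_j-s_i=Q(\bv)$ with $\bv\in\gamma+R\Lambda$. Since $t_j-s_i\in d\z_p$, we have $\bv\in T_p$. Then $\bv+\pi\bx_i\in\bx_i+T$ has norm $t_j$, which is impossible. So $t_j-s_i\notin Q(\gamma+R\Lambda)$, and in particular $s_i\ne s_j$. Lemma \ref{lemcoset}, with $\alpha=t_i-s_i$, gives $t_j-s_i\in\cc\cup\Sigma(\q^\times)^2$. Also $t_i-s_i\notin\cc$.

Multiply all $s_i$ and $t_i$ by $d'^2p^{-v}$, and adjust $\Sigma$ accordingly. The $t_i$ become integers, the $s_i$ lie in $R$, and $\cc$ becomes the class of a unit. By \eqref{eqrange}, Lemma \ref{lemladder} applies with $X\ll Y(v)$.
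\end{proof}

The last lemma shows that many levels with comparable values of $Y$ cannot all contribute fully.

\begin{lem}\label{lemplateau}
There is an absolute constant $C_1$ with the following property. Let $v<v^*$ be levels with $\lambda=v^*-v\ge C_1$ and $Y=Y(v^*)\ge C_1$. Let $i\ne j$ satisfy $v_i,v_j\le v$ and $Y(v_i),Y(v_j)\le2Y$. Put $s=s_i/p^{v_i}$ and $s'=s_j/p^{v_j}$. Then $\lambda\ll\log Y$ and $s,s'\in p^{-2}\z_p$. Furthermore,
$$
\ord_p(s-s')\le O(1)\quad\text{or}\quad\ord_p(s-s')\ge\lambda/2-O(1).
$$
\end{lem}

\begin{proof}
Write $Q'=p^{-v}Q$. By Lemma \ref{lemcover}(ii) at the level $v^*$, there is an absolute $c>0$ such that, for $0\ne\by\in W$,
\begin{equation}\label{eqF}
Q'(\by)\le cp^\lambda Y\ \text{ and }\ \ord_pQ'(\by)\le\lambda-3\quad\Longrightarrow\quad-Q(\by)\in\cc.
\end{equation}
Put $\bw=p^{(v-v_i)/2}\pi\bx_i$ and $\bw'=p^{(v-v_j)/2}\pi\bx_j$. Then $Q'(\bw)=s\ll Y$ by \eqref{eqrange}, and $\ord_ps\le2$ by Lemma \ref{lemshift}. So $-s_i\in\cc$ by \eqref{eqF}. Since $t_i-s_i\notin\cc$, this forces $\ord_ps\ge-2$. The same holds for $s'$.

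Let $\beta=p^{-v}b(\bw,\bw')$. If $\ord_p\beta\le-4$, then $Q'(\bw+\bw')$ and $Q'(p\bw+\bw')$ have negative orders of opposite parity, contrary to \eqref{eqF}. So $\ord_p\beta\ge-3$. Put $\Delta=4ss'-\beta^2>0$ and $\delta=\ord_p\Delta\ge-6$. We show that
\begin{equation}\label{eqdelta}
\delta\ge\lambda-O(1).
\end{equation}

The space $\langle1,\Delta\rangle$ over $\q_p$ represents a nonsquare, so $\xi^2+\Delta$ is a nonsquare for some $\xi\in\q_p$. As there are finitely many square classes of $\Delta$, we can arrange that $\ord_p\xi\ge\delta/2-O(1)$ and $\ord_p(\xi^2+\Delta)\le\delta+O(1)$. Choose a bounded $K\ge0$ with $a_0=p^K(\xi-\beta)/(2s)\in\z_p$. For $\by=a\bw+p^K\bw'$ we have
$$
4sQ'(\by)=(2sa+p^K\beta)^2+p^{2K}\Delta.
$$
Let $a$ be the least nonnegative residue of $a_0$ modulo $p^{\lceil\delta/2\rceil+K'}$, where $K'$ is a large absolute constant. Then $4sQ'(\by)$ is $p^{2K}(\xi^2+\Delta)$ times a unit square. Since $-Q(\bw)\in\cc$, we get $-Q(\by)\notin\cc$. On the other hand, $Q'(\by)\ll p^\delta Y$ and $\ord_pQ'(\by)\le\delta+O(1)$. Now \eqref{eqF} yields \eqref{eqdelta}. As $p^\delta\le d'^4\Delta\ll Y^2$, we obtain $\lambda\ll\log Y$.

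Finally, consider the identity
$$
Q'(\bw+\bw')\,Q'(\bw-\bw')=(s-s')^2+\Delta.
$$
Each factor on the left is $\ll Y$ and has some order $g\ge-3$. Unless $g\ge\lambda-O(1)$, the level in Lemma \ref{lemcover}(iii) is at most $v^*$. In that case $Y\ll Y/p^g$, so $g\le O(1)$. Thus the left side has order at most $O(1)$ or at least $\lambda-O(1)$. For large $C_1$, the last assertion follows from \eqref{eqdelta}.
\end{proof}

\begin{thm}\label{thmsharp}
There is an absolute constant $C$ such that the following hold for every integer $e\ge0$. Among the isometry classes of normalized new $\z$-lattices with at most $e$ exceptions,
\begin{itemize}
\item[(i)] only finitely many have rank greater than $C(e+1)^\theta$;
\item[(ii)] infinitely many have rank greater than $\frac15(e+1)^\theta$.
\end{itemize}
\end{thm}

\begin{proof}
(i) It suffices to bound the number of escalation steps when $\nu$ is large. Group the indices into blocks according to the integer $a\ge0$ with $2^a\le Y(v_i)<2^{a+1}$. For a nonempty block, let $v^*$ be its largest level and put $Y=Y(v^*)$. The blocks with $Y<C_1$ contain $O(1)$ indices in all, by \eqref{eqrange} and the distinctness of the $\tilde t_i$.

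Consider a block with $Y\ge C_1$. For a level $v$ occurring in it, put $I_v=\{i:v_i=v\}$ and $\lambda=v^*-v$. By Lemma \ref{lemplateau}, $\lambda\ll\log Y$ for all these levels except possibly the lowest. So $O(\log Y)$ levels occur. We also have
$$
|I_v|\ll Y^\theta p^{-\theta\lambda/2}+Y^{1/10}.
$$
For $\lambda<C_1$, this is Lemma \ref{lemlevel} with $h=0$. For $\lambda\ge C_1$, Lemma \ref{lemplateau} splits $I_v$ into $O(1)$ parts, to each of which Lemma \ref{lemlevel} applies with $h\ge\lambda/2-O(1)$. Hence the block has $O(Y^\theta+Y^{1/10}\log Y)=O(2^{a\theta})$ indices. Summing over $2^a\le Y(v_0)\ll e+1$ proves (i).

(ii) For $e<44$, the new regular lattices $\langle1,1,1,2^{2r-1}\rangle$ of \cite{KO} suffice. Otherwise choose $n\ge0$ with $44\cdot18^n\le e<44\cdot18^{n+1}$. Define
$$
U_0=\{0\},\qquad U_{l+1}=9U_l\cup(9U_l+9\max U_l+2).
$$
By induction, $|U_l|=2^l$, $\max U_l=2(18^l-1)/17$, and every positive difference of elements of $U_l$ has the form $9^a(3c+2)$. Let $u_1<\dots<u_r$, with $r=2^n$, be the elements of $9\cdot18^n+2+9U_n$. Then $u_i\equiv2\pmod3$ and $u_r<2u_1$. For an odd power $P$ of $3$, put
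$$
L=T\perp\langle Pu_1,\dots,Pu_r\rangle,\qquad T=\langle1,1,3\rangle.
$$
The positive integers not represented by $T$ are exactly those in $\cc=6(\q_3^\times)^2$ \cite{Di}.

Consider a vector of $L$ of norm $Pu_j$. Since $u_j<2u_1$, its component orthogonal to $T$ is zero or, up to sign, a basis vector of norm $Pu_i$ with $i\le j$. Now $Pu_j\in\cc$, and $P(u_j-u_i)\in\cc$ for $i<j$. So the vector is the $j$-th basis vector up to sign. Furthermore, any three vectors of $L$ with norms $1$, $2$ and $3$ generate $T$. Hence $L$ is new.

An exception $N$ of $L$ lies in $\cc\cap Q(L_3)$. It is divisible by $P$, since otherwise $N+P\z_3\subseteq\cc$. Write $N=9^aPu$ with $u\equiv2\pmod3$, and suppose that $N>4Pu_1$. If $a\ge1$, then $9^au-u_1\equiv1\pmod3$, so $T$ represents $N-Pu_1$. If $a=0$, then one of $u-u_1$ and $u-4u_1$ is exactly divisible by $3$, so $T$ represents $N-Pu_1$ or $N-4Pu_1$. Either way $N\in Q(L)$, a contradiction. Thus
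$$
e(L)\le4u_1\le44\cdot18^n\le e.
$$
Different values of $P$ give different determinants. Finally, $(e+1)^\theta\le792^\theta\,2^n<5\rank L$. This proves (ii).
\end{proof}

By Theorem \ref{thmpoly}, only finitely many ranks occur for each $e$. Theorem \ref{thmsharp} therefore gives \eqref{eqsharp}.

\end{document}
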